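\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\n}{\vec n}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of the uniform Korn inequality]
{A short proof of the uniform Korn--Poincar\'e inequality in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and M\"uller proved that the inequality
$\|u\|_{W^{1,2}(S^h)}\leq C\|D(u)\|_{L^2(S^h)}$
holds with $C$ independent of the thickness $h$ of a shell $S^h$ around a closed hypersurface $S\subset\R^n$, provided that $u$ is tangent to the boundary and makes a definite angle with the Killing fields of $S$. We give a short, self-contained proof of this result under its original hypotheses. The main step is an integration by parts against one explicit test function, obtained by compressing the normal component of $u$ by the factor $2$ across the shell. No Korn inequality is assumed, and no covering or mollification at scale $h$ is needed.
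\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the constant in the Korn--Poincar\'e inequality:
\begin{equation}\label{korn}
\|u\|_{W^{1,2}(S^h)}\leq C\|D(u)\|_{L^2(S^h)},\qquad
D(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big).
\end{equation}
Here $S^h$ is a shell of variable thickness, comparable to $h$, around a closed hypersurface $S\subset\R^n$. The vector field $u$ is subject to the condition:
\begin{equation}\label{tan}
u\cdot\n^h=0
\end{equation}
on one or on both faces of the shell, $\n^h$ being the unit normal to $\partial S^h$. Estimates of this kind give the coercivity of the Stokes operator with slip boundary conditions in thin fluid layers \cite{IRS,HS,Miura}. For general accounts of Korn's inequality we refer to \cite{Horgan,Lew}.

Lewicka and M\"uller \cite{LM} showed that the only obstruction to the uniformity of $C$ as $h\to0$ comes from the Killing fields of $S$. Their proof begins with Korn's inequality on star-shaped domains, with a controlled constant. This is applied on cylinders of size $h$, and a mollification and covering argument, as in \cite{FJM}, yields a smooth field of skew-symmetric matrices approximating $\nabla u$. That field is then compared with the gradient of the normal average of $u$, through an interpolation estimate, uniform trace bounds and Korn's inequality on $S$.

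Another proof was found by Miura \cite{Miura}, following the work of Hoang and Sell \cite{HS} on flat thin domains. It applies when $n=3$, the faces are graphs over $S$ of $h$ times fixed $\mathcal C^4$ functions, and (\ref{tan}) holds on both faces. Miura first obtains the uniform version of Korn's second inequality:
\begin{equation}\label{second}
\|\nabla u\|_{L^2(S^h)}\leq C\big(\|D(u)\|_{L^2(S^h)}+\|u\|_{L^2(S^h)}\big),
\end{equation}
and then concludes by compactness on a domain of fixed thickness. His derivation of (\ref{second}) rests on a cancellation between boundary integrals involving the curvatures of the two faces. This cancellation is not available in the setting of \cite{LM}, where those curvatures may be unbounded and one face may be free. Wang and Braunstein \cite{WB} treat (\ref{second}) directly for shells of constant thickness around tori of revolution. For $n=3$, one can also deduce (\ref{second}) from Harutyunyan's Korn interpolation inequality \cite{Har}, which extends \cite{GH}. The proof of that inequality again uses local Korn inequalities, together with weighted estimates for harmonic functions on thin cross-sections.

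\medskip

We keep the two-stage scheme of \cite{HS,Miura}, and give an elementary proof of (\ref{second}) in the full generality of \cite{LM}. The new ingredient is the test function of Lemma \ref{lem_compress} and its use in Lemma \ref{lem_normal}. It has two antecedents. The near-harmonicity of fields with small strain is the starting point of \cite{KO}, and it is applied to the normal component in \cite{GH,Har}. Copies of a field dilated in the normal variable appear in Nitsche's proof of Korn's inequality \cite{Nitsche}, where they serve to extend the field across the boundary.

Apart from the basic properties of Sobolev spaces, including Rellich's theorem, we use only the divergence theorem and the Ricci identity. In particular, no result of the papers quoted above enters the proofs.

\section{The main theorems}

Let $S\subset\R^n$, $n\geq2$, be a smooth compact hypersurface without boundary, with unit normal $\n$. Given smooth positive functions $g_1^h,g_2^h$ on $S$, set:
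$$S^h=\{x+t\n(x);\ x\in S,\ -g_1^h(x)<t<g_2^h(x)\}.$$
The faces $t=g_2^h(x)$ and $t=-g_1^h(x)$ are called $\partial^+S^h$ and $\partial^-S^h$. We write $\pi(x+t\n(x))=x$, and $v\pi$ for the composition $v\circ\pi$. The two hypotheses of \cite{LM} are:
\begin{itemize}
\item[{\bf (H1)}] There are $C_1,C_2,C_3>0$ such that $C_1h\leq g_i^h\leq C_2h$ and $|\nabla g_i^h|\leq C_3h$ on $S$, for $i=1,2$ and all small $h$.
\item[{\bf (H2)}] As $h\to0$, each $g_i^h/h$ converges in $\mathcal C^1(S)$ to a smooth positive function $g_i$.
\end{itemize}
The second hypothesis implies the first.

Let $P=\mathrm{Id}-\n\otimes\n$. We denote by $\nabla_S$ the gradient along $S$, extended by zero in the normal direction, and by $\Pi=\nabla_S\n$ the shape operator. For a tangent field $v$ on $S$ we put:
$$D_S(v)=\sym(P\nabla_Sv),\qquad \dv_Sv=\tr D_S(v).$$
The space $\mathcal I(S)$ of Killing fields consists of the smooth tangent fields with $D_S(v)=0$. Under {\bf (H2)}, let:
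$$\mathcal I_{g_1,g_2}(S)=\{v\in\mathcal I(S);\ v\cdot\nabla_S(g_1+g_2)=0\mbox{ on }S\}.$$

Throughout, $\|\cdot\|$ without a subscript is the norm of $L^2(S^h)$. Fix $\alpha\in[0,1)$. We say that $u$ satisfies the \emph{angle condition} with respect to a space $V$ of vector fields on $S$ if:
\begin{equation}\label{angle}
\Big|\int_{S^h}u\cdot v\pi\Big|\leq\alpha\|u\|\,\|v\pi\|\qquad\forall v\in V.
\end{equation}
The next two statements are Theorems 2.1 and 2.2 of \cite{LM}.

\begin{theorem}\label{th1}
Under {\bf (H1)}, there exist $C,h_0>0$ with the following property. If $h<h_0$, and $u\in W^{1,2}(S^h,\R^n)$ satisfies (\ref{tan}) on at least one of the faces $\partial^\pm S^h$ and (\ref{angle}) with $V=\mathcal I(S)$, then (\ref{korn}) holds.
\end{theorem}

\begin{theorem}\label{th2}
Under {\bf (H2)}, there exist $C,h_0>0$ with the following property. If $h<h_0$, and $u\in W^{1,2}(S^h,\R^n)$ satisfies (\ref{tan}) on both faces and (\ref{angle}) with $V=\mathcal I_{g_1,g_2}(S)$, then (\ref{korn}) holds.
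\end{theorem}

We also recover the companion result \cite[Theorem 2.3]{LM}. Let $\mathcal R(S)\subset\mathcal I(S)$ be the space of tangent fields on $S$ of the form $Ax+b$, with $A$ a constant skew-symmetric matrix and $b\in\R^n$. Let $\mathcal R_{g_1,g_2}(S)=\mathcal R(S)\cap\mathcal I_{g_1,g_2}(S)$.

\begin{theorem}\label{th3}
Let $S$ be connected. If $V$ is replaced by $\mathcal R(S)$ in Theorem \ref{th1}, or by $\mathcal R_{g_1,g_2}(S)$ in Theorem \ref{th2}, then these theorems hold with (\ref{korn}) replaced by:
$$\|u\|_{W^{1,2}(S^h)}\leq Ch^{-1}\|D(u)\|_{L^2(S^h)}.$$
\end{theorem}

\section{Remarks and an outline of proofs}

\begin{remark}
The angle condition cannot be dropped from Theorems \ref{th1} and \ref{th2}; see the example in \cite[Section 4]{LM}. Connectedness of $S$ is needed only in Theorem \ref{th3}. It enters the original proof of that theorem as well, through the Poincar\'e inequality on $S$.
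\end{remark}

\noindent{\bf An outline of the proof of (\ref{second}).}
Consider the flat model $\mathbf T^{n-1}\times(0,h)$, where the normal component $w=u_n$ vanishes on one face. The derivative $\partial_nw$ is an entry of $D(u)$, so $\|\partial_nw\|$ and $h^{-1}\|w\|$ are bounded by $\|D(u)\|$. The tangential block of $\nabla u$ is controlled by integrating by parts on each horizontal slice. The whole difficulty is thus to estimate $\nabla w$.

For every $\varphi$ vanishing on both faces, integration by parts gives:
$$\Big|\int\nabla w\cdot\nabla\varphi\Big|\leq C\|D(u)\|\,\|\nabla\varphi\|.$$
The choice $\varphi=w$ is not admissible. We take instead $\varphi=w-\tilde w$, where:
$$\tilde w(x,t)=|1-2t/h|\;w(x,\,2t\bmod h).$$
The function $\tilde w$ has the same boundary values as $w$. Compression shrinks the $L^2$ norm of the tangential derivatives by the factor $1/\sqrt2$. It may enlarge the normal derivative, but only by terms that are already controlled. Hence $\int\nabla w\cdot\nabla\varphi$ retains a fixed fraction of $\|\nabla w\|^2$, and the estimate follows. In a curved shell the same computation produces errors of size $\|u\|+h\|\nabla u\|$, and the last term is absorbed.

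\medskip

In sections \ref{sec_compress} and \ref{sec_key} we assume {\bf (H1)}. There the constants $C$, the constants implicit in $O(\cdot)$, and the required smallness of $h$ depend only on $S$, $C_1$, $C_2$ and $C_3$.

\section{A compression in the normal direction}\label{sec_compress}

Write $g^h=g_1^h+g_2^h$, so that $2C_1h\leq g^h\leq 2C_2h$. We parametrise $S^h$ by the fixed cylinder $M=S\times(0,1)$:
$$z(x,s)=x+t(x,s)\n(x),\qquad t(x,s)=-g_1^h(x)+sg^h(x).$$
For small $h$ this is a diffeomorphism of $\overline M$ onto $\overline{S^h}$, and the faces correspond to $s=0$ and $s=1$. A function $f$ on $S^h$ is also regarded as a function of $(x,s)$. The symbol $\nabla f$ always means the Euclidean gradient, while $\nabla_Sf$ is the gradient in $x$ at fixed $s$.

By {\bf (H1)} we have $|t|+|\nabla_St|\leq Ch$. Hence $\partial_sz=g^h\n$ and:
\begin{equation}\label{dz}
\partial_\tau z=\tau+t\Pi\tau+(\partial_\tau t)\n=\tau+O(h)|\tau|\qquad\forall\tau\in T_xS.
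\end{equation}
The change of variables formula and the chain rule now give:
\begin{gather}
\mathrm{d}z=(1+O(h))\,g^h(x)\dd x\dd s,\label{vol}\\
\partial_sf=g^h\partial_{\n}f,\qquad |\nabla_Sf-(\nabla f)P|\leq Ch|\nabla f|.\label{chain}
\end{gather}
In particular:
\begin{equation}\label{compare}
|\nabla_Sf|\leq(1+Ch)|\nabla f|,\qquad
|\nabla f|\leq(1+Ch)\big(|\nabla_Sf|+|\partial_{\n}f|\big).
\end{equation}

\begin{lemma}\label{lem_compress}
For every $w\in W^{1,2}(S^h)$ there is $\tilde w\in w+W^{1,2}_0(S^h)$ such that:
$$\|\tilde w\|\leq\|w\|,\qquad
\|\nabla\tilde w\|\leq\tfrac34\|\nabla w\|+C\big(\|\partial_{\n}w\|+h^{-1}\|w\|\big).$$
\end{lemma}

\begin{proof}
Let $\sigma(s)=2s$ for $s<1/2$ and $\sigma(s)=2s-1$ for $s\geq1/2$. This map preserves the Lebesgue measure on $(0,1)$. For a scalar or vector valued $f\in L^2(S^h)$, define:
$$Tf(x,s)=|1-2s|\,f(x,\sigma(s)).$$
Changing variables on each half of $(0,1)$ we find, for almost every $x$:
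$$\int_0^1|Tf|^2\dd s=\frac12\int_0^1\big((1-s)^2+s^2\big)|f|^2\dd s\leq\frac12\int_0^1|f|^2\dd s.$$
The weight $g^h$ in (\ref{vol}) does not depend on $s$, so:
\begin{equation}\label{contract}
\|Tf\|\leq(2^{-1/2}+Ch)\|f\|.
\end{equation}

Put $\tilde w=Tw$. Its two pieces vanish at $s=1/2$, so $\tilde w\in W^{1,2}(S^h)$. Its traces at $s=0$ and $s=1$ are those of $w$. By differentiation and (\ref{chain}):
$$\nabla_S\tilde w=T(\nabla_Sw),\qquad
|\partial_{\n}\tilde w|\leq2|T(\partial_{\n}w)|+\frac{2}{g^h}|w(x,\sigma(s))|.$$
Together with (\ref{vol}), (\ref{compare}) and (\ref{contract}), this yields:
$$\|\nabla\tilde w\|\leq(2^{-1/2}+Ch)\|\nabla w\|+C\big(\|\partial_{\n}w\|+h^{-1}\|w\|\big).$$
Since $2^{-1/2}<3/4$, both claimed bounds hold for small $h$.
\end{proof}

\section{The key estimates}\label{sec_key}

In this section $u\in W^{1,2}(S^h,\R^n)$ satisfies (\ref{tan}) on at least one face. We extend $\n$ and $P$ to be constant along the normal lines, so that $|\nabla\n|\leq C$ and $\partial_{\n}\n=0$. Set:
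$$w=u\cdot\n,\qquad E=\|D(u)\|+\|u\|+h\|\nabla u\|.$$
The product rule gives:
\begin{equation}\label{gradw}
\nabla w=(\nabla u)^T\n+(\nabla\n)^Tu,\qquad \partial_{\n}w=\n\cdot D(u)\n.
\end{equation}
Our aim is to show that $\|\nabla u\|\leq CE$. The boundary condition is used only in the first lemma.

\begin{lemma}\label{lem_small}
We have $\|w\|\leq ChE$.
\end{lemma}

\begin{proof}
Suppose that (\ref{tan}) holds on the face $s=s_0\in\{0,1\}$. There $\n^h$ is orthogonal to the vectors (\ref{dz}), so $|P\n^h|\leq Ch$ and $|\n\cdot\n^h|\geq1/2$. Since $0=u\cdot\n^h=w\,(\n\cdot\n^h)+u\cdot P\n^h$, we get $|w|\leq Ch|u|$ on this face. For almost every $x$, the fundamental theorem of calculus in $s$, with (\ref{chain}) and (\ref{gradw}), gives:
$$\sup_s|w(x,s)|\leq Ch|u(x,s_0)|+\int_0^1|\partial_sw|\dd s
\leq Ch\int_0^1\big(|u|+h|\nabla u|+|D(u)|\big)\dd s.$$
Square, integrate and use (\ref{vol}).
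\end{proof}

\begin{lemma}\label{lem_normal}
We have $\|\nabla w\|\leq CE$.
\end{lemma}

\begin{proof}
{\bf 1.} For $\phi\in\mathcal C_c^\infty(S^h,\R^n)$, two integrations by parts show that $\int(\nabla u)^T:\nabla\phi=\int\dv u\,\dv\phi$. By density, for all $\phi\in W^{1,2}_0(S^h,\R^n)$:
$$\int_{S^h}\nabla u:\nabla\phi=\int_{S^h}\big(2D(u):\nabla\phi-\dv u\,\dv\phi\big)\leq C\|D(u)\|\,\|\nabla\phi\|.$$
Take $\phi=\varphi\n$ with $\varphi\in W_0^{1,2}(S^h)$. By (\ref{gradw}):
$$\nabla w\cdot\nabla\varphi=\nabla u:\nabla\phi+\big((\nabla\n)^Tu\big)\cdot\nabla\varphi-\varphi\,\nabla u:\nabla\n.$$
Since $\|\nabla\phi\|\leq\|\nabla\varphi\|+C\|\varphi\|$ and $\|\nabla u\|\leq h^{-1}E$, it follows that:
\begin{equation}\label{harmonic}
\int_{S^h}\nabla w\cdot\nabla\varphi\leq CE\big(\|\nabla\varphi\|+h^{-1}\|\varphi\|\big).
\end{equation}

{\bf 2.} Let $\tilde w$ be given by Lemma \ref{lem_compress}, and let $\varphi=w-\tilde w$. By (\ref{gradw}) and Lemma \ref{lem_small} we have $\|\partial_{\n}w\|+h^{-1}\|w\|\leq CE$. Hence:
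$$\|\nabla\tilde w\|\leq\tfrac34\|\nabla w\|+CE,\qquad
\|\nabla\varphi\|+h^{-1}\|\varphi\|\leq2\|\nabla w\|+CE.$$
Using (\ref{harmonic}), we obtain:
$$\|\nabla w\|^2=\int_{S^h}\nabla w\cdot\nabla\tilde w+\int_{S^h}\nabla w\cdot\nabla\varphi
\leq\tfrac34\|\nabla w\|^2+CE\big(\|\nabla w\|+E\big).$$
The claim follows by Young's inequality.
\end{proof}

\begin{lemma}\label{lem_tangent}
We have $\|P(\nabla u)P\|\leq CE$.
\end{lemma}

\begin{proof}
Let $v=u-w\n$. For almost every $s$, the map $v(\cdot,s)$ is a tangent field on $S$ of class $W^{1,2}$, with $P\nabla_Sv=P\nabla_Su-w\Pi$. By (\ref{chain}):
$$|P\nabla_Sv-P(\nabla u)P|\leq C\big(|u|+h|\nabla u|\big).$$
Taking symmetric parts gives $|D_S(v)|\leq|D(u)|+C(|u|+h|\nabla u|)$. Lemma \ref{lem_yano}, applied to $v(\cdot,s)$, therefore yields:
$$\int_S|P(\nabla u)P|^2\dd x\leq C\int_S\big(|D(u)|^2+|u|^2+h^2|\nabla u|^2\big)\dd x.$$
Integrate in $s$ and use (\ref{vol}).
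\end{proof}

\begin{theorem}\label{th_second}
Under {\bf (H1)} and for small $h$, the inequality (\ref{second}) holds for every $u\in W^{1,2}(S^h,\R^n)$ satisfying (\ref{tan}) on at least one face.
\end{theorem}

\begin{proof}
By (\ref{gradw}) and Lemma \ref{lem_normal}, $\|(\nabla u)^T\n\|\leq CE$. The same bound then holds for $(\nabla u)\n=2D(u)\n-(\nabla u)^T\n$. With Lemma \ref{lem_tangent}, we get:
$$\|\nabla u\|\leq\|P(\nabla u)P\|+\|(\nabla u)\n\|+\|(\nabla u)^T\n\|
\leq C\big(\|D(u)\|+\|u\|+h\|\nabla u\|\big).$$
For small $h$, the last term is absorbed by the left hand side.
\end{proof}

\section{A proof of Theorems \ref{th1} and \ref{th2}}\label{sec_main}

Suppose that one of the two theorems fails. Then, along a sequence $h\to0$, there are fields $u^h$ satisfying its hypotheses and such that:
\begin{equation}\label{contra}
\|u^h\|_{W^{1,2}(S^h)}=h^{1/2},\qquad \|D(u^h)\|=o(h^{1/2}).
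\end{equation}

\medskip

{\bf 1.} Let $U^h(x,s)=u^h(z(x,s))$. By (\ref{vol}) and (\ref{chain}), the sequence $U^h$ is bounded in $W^{1,2}(M)$ and $\|\partial_sU^h\|_{L^2(M)}\leq Ch$. By Rellich's theorem, a subsequence converges, weakly in $W^{1,2}(M)$ and strongly in $L^2(M)$, to a field $v\in W^{1,2}(S,\R^n)$ that is independent of $s$. Theorem \ref{th_second} and (\ref{contra}) bound $h^{-1/2}\|u^h\|$ away from zero. Hence, for some $c>0$ and all small $h$:
\begin{equation}\label{limit}
\|u^h-v\pi\|=o(h^{1/2}),\qquad \|v\pi\|\geq ch^{1/2}.
\end{equation}

\medskip

{\bf 2.} Lemma \ref{lem_small} gives $\|U^h\cdot\n\|_{L^2(M)}\leq Ch$, so $v$ is tangent to $S$. By (\ref{chain}) and (\ref{contra}):
$$\sym(P\nabla_SU^h)=PD(u^h)P+O(h)|\nabla u^h|\longrightarrow0\qquad\mbox{in }L^2(M).$$
Thus $D_S(v)=0$, and $v\in\mathcal I(S)$ by Lemma \ref{lem_smooth}.

\medskip

{\bf 3.} In the case of Theorem \ref{th2}, the field $u^h$ is tangent to both faces. For a fixed $\psi\in\mathcal C^\infty(S)$, the divergence theorem and (\ref{contra}) give:
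$$\frac1h\int_{S^h}u^h\cdot\nabla(\psi\pi)=-\frac1h\int_{S^h}(\psi\pi)\dv u^h\longrightarrow0.$$
We have $\nabla(\psi\pi)=\nabla_S\psi+O(h)$, and $g^h/h\to g_1+g_2$ uniformly. By (\ref{vol}), the left hand side therefore tends to $\int_S(g_1+g_2)\,v\cdot\nabla_S\psi$. As $\psi$ is arbitrary, $\dv_S((g_1+g_2)v)=0$. But $\dv_Sv=\tr D_S(v)=0$, and so $v\in\mathcal I_{g_1,g_2}(S)$.

\medskip

{\bf 4.} In both cases $v$ is admissible in (\ref{angle}). Consequently:
$$\big(\|v\pi\|-\|u^h-v\pi\|\big)\|v\pi\|\leq\int_{S^h}u^h\cdot v\pi
\leq\alpha\big(\|v\pi\|+\|u^h-v\pi\|\big)\|v\pi\|.$$
It follows that $(1-\alpha)\|v\pi\|\leq2\|u^h-v\pi\|$, which contradicts (\ref{limit}).
\qed

\section{Estimates with rigid motions only}

This section contains the proof of Theorem \ref{th3}. If that theorem fails, we obtain (\ref{contra}) with the stronger bound $\|D(u^h)\|=o(h^{3/2})$. Steps 1--3 of section \ref{sec_main} do not use the angle condition, so they apply unchanged. It suffices to show that the limit has the form $v(x)=Ax+b$, with $A$ constant and skew-symmetric. Step 4 then gives a contradiction.

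\medskip

{\bf 1.} Fix $\chi\in\mathcal C_c^\infty((-C_1,C_1))$ with $\int\chi=1$, and define:
$$\langle f\rangle(x)=\int\chi(r)f(x+hr\n(x))\dd r,\qquad\mbox{so that}\quad
\|\langle f\rangle\|_{L^2(S)}\leq Ch^{-1/2}\|f\|.$$
By (\ref{limit}), $\langle u^h\rangle\to v$ in $L^2(S)$. By (\ref{contra}), a subsequence of $\langle\nabla u^h\rangle$ converges weakly in $L^2(S)$ to a field $A$ of skew-symmetric matrices. Differentiating under the integral sign gives $\nabla_S\langle u^h\rangle=\langle\nabla u^h\rangle P+O(h)$ in $L^2(S)$. Hence $\nabla_Sv=AP$.

\medskip

{\bf 2.} It remains to show that $A$ is constant. We use the classical distributional identity:
\begin{equation}\label{hessian}
\partial_k\partial_ju_i=\partial_kD(u)_{ij}+\partial_jD(u)_{ik}-\partial_iD(u)_{jk}.
\end{equation}
Testing it with $X_k$, where $X\in\mathcal C_c^\infty(S^h,\R^n)$, and summing over $k$ gives:
$$\Big|\int_{S^h}(\dv X)\nabla u^h\Big|\leq C\|D(u^h)\|\,\|\nabla X\|.$$
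Take $X(x+t\n(x))=\chi(t/h)Y(x)$ for a fixed smooth tangent field $Y$ on $S$. Then $\|\nabla X\|\leq Ch^{-1/2}$. Since $Y\cdot\n=0$, we also have $\dv X=\chi(t/h)(\dv_SY+O(h))$. Dividing by $h$ and passing to the limit, we find that $\int_S(\dv_SY)A=0$ for all such $Y$. As $S$ is connected, $A$ is constant. Then $\nabla_S(v-Ax)=0$, so $v-Ax$ is constant as well.
\qed

\section{Appendix - Two facts about tangent fields on $S$}

Both facts are classical, and we include their proofs for completeness. The first follows from the integral formula of Bochner and Yano \cite{Yano}; see \cite{CJ} for Korn's inequality on general Riemannian manifolds.

\begin{lemma}\label{lem_yano}
Every tangent field $v\in W^{1,2}(S,\R^n)$ satisfies:
$$\int_S|P\nabla_Sv|^2\leq2\int_S|D_S(v)|^2+C\int_S|v|^2,$$
with $C$ depending only on $S$.
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. Let $B=P\nabla_Sv$ be its covariant derivative. The Ricci identity for commuting covariant derivatives gives:
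$$\dv_S\big(Bv-(\tr B)v\big)=\tr(B^2)-(\tr B)^2+\Ric(v,v).$$
The left hand side integrates to zero over $S$. Since $|B|^2=2|\sym B|^2-\tr(B^2)$, we obtain:
$$\int_S|B|^2=\int_S\big(2|D_S(v)|^2-(\tr B)^2+\Ric(v,v)\big).$$
The Ricci curvature of $S$ is bounded, and the claim follows.
\end{proof}

\begin{lemma}\label{lem_smooth}
A tangent field $v\in W^{1,2}(S,\R^n)$ with $D_S(v)=0$ is smooth.
\end{lemma}

\begin{proof}
Let $x=x(y)$ be a local parametrisation of $S$, and let $v_i=v\cdot\partial_ix$. The equation $D_S(v)=0$ reads $\frac12(\partial_iv_j+\partial_jv_i)=v\cdot\partial_i\partial_jx$. The right hand side is a linear combination of the $v_k$ with smooth coefficients. Apply (\ref{hessian}), in the variables $y$, to the field $(v_1,\dots,v_{n-1})$. It shows that $v\in W^{m,2}_{loc}$ implies $v\in W^{m+1,2}_{loc}$, for every $m\geq1$. Induction and the Sobolev embedding complete the proof.
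\end{proof}

\end{document}
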